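\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Der}{{\mathfrak d}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Cp}{\widehat C_p}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
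\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{On the reconstruction of $L_\infty$-bundles\\ from functions and from jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that a locally analytic $L_\infty$-bundle is determined up to weak equivalence, among all smooth $L_\infty$-bundles, by the quasi-isomorphism type of its differential graded algebra of functions. No topology or $C^\infty$-ring structure on the algebra is needed. Without analyticity this is false: we construct a continuum of inequivalent quasi-smooth $L_\infty$-bundles with quasi-isomorphic algebras. We also extend Mather's criteria for finite determinacy and for stability to $L_\infty$-bundles of arbitrary amplitude, whose deformations can be obstructed. This answers a question of Behrend, Liao and Xu, and gives a formal criterion for local analyticity.

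\medskip
\noindent 2020 Mathematics Subject Classification 58A50, 58K40, 58K25.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

This paper asks which data suffice to recognize a derived manifold. We work with the model of derived differential geometry developed by Behrend, Liao and Xu \cite{BLX1,BLX2}, and we consider two kinds of data: the algebra of functions, and finite jets of the defining operations.

An {\em $L_\infty$-bundle} $\M=(M,L,Q)$ consists of a manifold $M$, a vector bundle $L=L^1\oplus L^2\oplus\cdots$ of finite total rank, and a derivation $Q$ of degree $1$ and square zero of
$$A(\M)=\Gamma(M,\Sym L^\vee)\,.$$
Giving $Q$ is the same as giving a smooth family of curved $L_\infty[1]$-structures on the fibers of $L$. The zeros of the curvature are the {\em classical points}, and they form the set $\pi_0(\M)$. A morphism is a {\em weak equivalence} if it is bijective on classical points and induces quasi-isomorphisms of the tangent complexes at these points. Two $L_\infty$-bundles are {\em weakly equivalent} if a zigzag of weak equivalences joins them. If $L=L^1$, then $\M$ is called {\em quasi-smooth}.

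It is shown in \cite{BLX2} that the quasi-isomorphism type of $A(\M)$ is an invariant of weak equivalence. The introduction of \cite{BLX2} also raises the problem of extending Mather's jet criteria from quasi-smooth germs to general $L_\infty$-bundles. We decide whether the invariant is complete, and we supply the criteria.

\subsubsection*{The algebra of functions}

A manifold is determined by its $\rr$-algebra of functions \cite[Problem 1-C]{MS}. The known derived versions of this fact retain the action of all smooth functions of several variables on $A(\M)$, that is, its structure of dg $C^\infty$-ring \cite{Nuiten,Carchedi}. These theories also show that a given morphism of $L_\infty$-bundles is a weak equivalence if it induces a quasi-isomorphism of algebras. They do not apply to an abstract zigzag of quasi-isomorphisms, whose intermediate terms carry no smooth structure.

Call $\M$ {\em locally analytic} if, near each classical point, it is isomorphic to an $L_\infty$-bundle with real analytic operations on a trivial bundle over an open subset of $\rr^n$. The charts need not be analytically compatible, and $\pi_0(\M)$ need not be compact. Derived intersections of analytic submanifolds are of this kind, as are convergent Kuranishi models.

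\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{thm:rec} and Corollary~\ref{cor:rec}) {\it Let $\M$ be a locally analytic $L_\infty$-bundle and $\N$ an arbitrary $L_\infty$-bundle. The following are equivalent:
\begin{items}
\item $\M$ and $\N$ are weakly equivalent;
\item $A(\M)$ and $A(\N)$ are quasi-isomorphic as commutative dg $\rr$-algebras;
\item $A(\M)$ and $A(\N)$ are quasi-isomorphic as associative dg $\rr$-algebras.
\end{items}}
\end{trivlist}

The new implication is (ii)$\Rightarrow$(i); the equivalence of (ii) and (iii) is a theorem of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. The hypothesis on $\M$ cannot be dropped, even for complete intersections supported at one point.

\begin{trivlist}
\item {\bf Theorem B} (Theorem~\ref{thm:counter}) {\it There is a smooth family $(\M_c)_{c\in\rr}$ of quasi-smooth $L_\infty$-bundles over $\rr^3$ such that the algebras $A(\M_c)$ are all quasi-isomorphic, while no two of the $\M_c$ are weakly equivalent.}
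\end{trivlist}

In this example a single $\rr$-algebra carries a continuum of non-isomorphic structures of finitely presented $C^\infty$-ring. It also shows that map germs with isomorphic local algebras need not be contact equivalent, although this is true of finitely determined germs \cite{MatherIV}.

The proof of Theorem~A uses the filtered models of Halperin and Stasheff \cite{HS}, taken over the ring $C^\infty(M)$, and a descent argument for gauge equivalence of the type found in \cite{CPRW} and in the work of Emprin \cite{Emprin}. Those arguments rest on a retraction or on faithful flatness. We have to descend along Taylor expansion, which is not flat, and we use Malgrange's division theorem instead. Theorem~B has its antecedents in Reichard's examples of algebra homomorphisms which are not smooth \cite{Reichard}, and in the well-known existence of derivations which violate the chain rule (see for instance \cite[Appendix~C]{LL}).

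\subsubsection*{Finite determinacy and stability}

For a point $p\in M$, let $T^1_p(\M)$ be the first cohomology of the complex of formal vector fields on $\M$ at $p$, with differential $[Q,-]$. It classifies first order deformations of the formal germ.

\begin{trivlist}
\item {\bf Theorem C} (Theorem~\ref{thm:det}) {\it If $\dim T^1_p(\M)<\infty$, then the germ of $\M$ at $p$ is determined up to isomorphism by a finite jet of $Q$. Moreover, it is isomorphic to a germ whose operations are algebraic power series.}
\end{trivlist}

The resulting test for weak equivalence is Corollary~\ref{cor:jets}. Theorem~C shows in particular that Theorem~A applies to every $L_\infty$-bundle whose spaces $T^1_p$ are finite-dimensional.

\begin{trivlist}
\item {\bf Theorem D} (Theorem~\ref{thm:stab}) {\it If $M$ is compact and $T^1_p(\M)=0$ at all classical points, then every $L_\infty$-bundle structure on $(M,L)$ which is sufficiently $C^\infty$-close to $Q$ is isomorphic to $Q$.}
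\end{trivlist}

For quasi-smooth $\M$, these are the contact versions of Mather's theorems \cite{MatherII,MatherIII}. Mather integrates a vector field along the segment which joins two maps. In higher amplitude the equation $Q^2=0$ defines a singular variety, and the segment between two solutions leaves it. The determinacy theorems for smooth matrices and for group actions on filtered modules \cite{BK,BGK} likewise allow only linear constraints. Over Noetherian rings, nonlinear constraints can be handled by the Artin--Rees lemma, as in \cite{Eisenbud,Elkik}. For smooth functions this leaves a flat error. We remove the error by a Noetherian induction over analytic subsets. Along each stratum we apply to transversal jets the slice argument of Nijenhuis and Richardson \cite{NR}, together with the rescaling device of Tougeron's implicit function theorem \cite{Tougeron}.

\subsection*{Notations and conventions}

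Manifolds are smooth, finite-dimensional, Hausdorff and second countable. Algebras are unital. Unless stated otherwise, dg algebras are graded commutative, and differentials have degree $1$. A function is {\em flat} on a set if it vanishes there with all its derivatives. The real zero set of an ideal $I$ is $Z(I)$. For a vector or matrix $u$, we write $u\in I$ when all its entries lie in $I$. Cubes are closed.

\section{Preliminaries}

\subsubsection*{$L_\infty$-bundles and dg algebras}

The algebra $A(\M)$ lives in degrees $\leq0$, and $Q$ is linear over $C^\infty(M)$. A morphism $\N\to\M$ over a smooth map $f$ is the same as a dg algebra map $A(\M)\to A(\N)$ extending $f^\ast$ \cite{BLX1}. The algebra $H^0A(\M)$ is the quotient of $C^\infty(M)$ by the ideal of the curvature, and its characters are the classical points. It is a $C^\infty$-ring, and morphisms of $L_\infty$-bundles induce morphisms of $C^\infty$-rings.

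\begin{thm}[{\cite[Theorem~C]{BLX2}}]\label{thm:BLX}
A weak equivalence $\N\to\M$ induces a quasi-isomorphism $A(\M)\to A(\N)$. In particular, so does restriction to an open neighborhood of $\pi_0(\M)$.
\end{thm}

We use the standard model structure on dg algebras over a commutative $\rr$-algebra \cite{Hinich}. Semifree algebras are cofibrant, and $A(\M)$ is cofibrant over $C^\infty(M)$. A morphism in the homotopy category with cofibrant source is represented by a dg algebra map. Cofibrations have the homotopy extension property.

\subsubsection*{Smooth and analytic functions}

For a cube $K\subset\rr^n$, let $\O(K)$ and $\E(K)$ be the rings of germs along $K$ of real analytic and of smooth functions. The ring $\O(K)$ is Noetherian \cite{Frisch}, and its finitely generated modules correspond to coherent analytic sheaves near $K$. The following results of Whitney, {\L}ojasiewicz, Malgrange and Tougeron can be found in \cite{Malgrange,Tougeron}.

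\begin{prop}\label{prop:tools}
Let $U$ be an open subset of $\rr^n$ contained in a cube $K$.
\begin{items}
\item The rings $C^\infty(U)$ and $\rr[[x-p]]$, for $p\in U$, are flat over $\O(K)$.
\item Let $W\subset\O(K)^r$ be a submodule. An element of $C^\infty(U)^r$ lies in $W\cdot C^\infty(U)$ if and only if its Taylor series at every $p\in U$ lies in $W\cdot\rr[[x-p]]$. The submodule $W\cdot C^\infty(U)$ is closed.
\item For $0\neq\delta\in\O(K)$, multiplication by $\delta$ is bijective on the functions on $U$ which are flat on $Z(\delta)$. A function which is flat on the intersection of two analytic sets $Z_1,Z_2$ is the sum of a function flat on $Z_1$ and a function flat on $Z_2$.
\item Suppose that the derivatives of $\eta$ of order $\leq m$ vanish on a closed set $Z$. On a given compact set, the $C^m$-norm of $\chi\eta$ can be made arbitrarily small by a suitable choice of a smooth function $\chi$ equal to $1$ near $Z$.
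\item If $V$ is open in a manifold $M$, then $C^\infty(V)$ is a localization of $C^\infty(M)$, and hence flat over it.
\end{items}
\end{prop}

\section{Reconstruction from the algebra of functions}

\subsection{The statement}

\begin{thm}\label{thm:rec}
Let $\M=(M,L,Q)$ be locally analytic and let $\N=(N,L',Q')$ be arbitrary. Suppose that $A=A(\M)$ and $B=A(\N)$ are joined by a zigzag of quasi-isomorphisms of dg $\rr$-algebras. Then there are an open neighborhood $V$ of $\pi_0(\N)$ and a weak equivalence $\N|_V\to\M$. For any given $\ell$, it can be chosen to induce the same map as the zigzag on cohomology in degrees $\geq-\ell$.
\end{thm}

Write $C=C^\infty(M)$ and $H=H(A)$, and let $\varphi:H\to H(B)$ be the isomorphism induced by the zigzag. Let $\Cp$ be the ring of Taylor series at $p\in M$. The proof has four steps:
\begin{enumerate}[label={\bf Step~\arabic*.},leftmargin=*,itemsep=2pt]
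\item make $B$ a $C$-algebra, by means of a smooth map, so that $\varphi$ is $C$-linear;
\item represent $A$ and $B$ by two differentials on one graded $C$-algebra;
\item show that the two differentials are conjugate over each $\Cp$;
\item deduce that they are conjugate over $C$ after truncation, and construct the weak equivalence.
\end{enumerate}

\subsection{Step~1: the map of base manifolds}

\begin{lem}\label{lem:base}
There are an open neighborhood $V$ of $\pi_0(\N)$ and a smooth map $f:V\to M$ such that $\varphi[u]=[u\circ f]$ in $H^0(B)=H^0A(\N|_V)$, for all $u\in C$.
\end{lem}
\begin{proof}
Let $\m_p\subset H^0$ be the kernel of the character $p$. If $[u]\in\m_p^k$ for all $p$ and $k$, then all Taylor series of $u$ lie in the ideal of the curvature. Proposition~\ref{prop:tools}(ii) and a partition of unity give $[u]=0$. Since $\varphi$ is an isomorphism of algebras, we also have $\bigcap_{q,k}\m_q^k=0$ in $H^0(B)$.

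Embed $M$ as a closed submanifold of $\rr^m$, and choose a smooth map $g:N\to\rr^m$ with $[g_i]=\varphi[x_i]$. Let $u\in C^\infty(\rr^m)$ and $q\in\pi_0(\N)$. By Taylor's formula, $u$ is a polynomial modulo $(x-g(q))^k$, so $\varphi[u|_M]\equiv[u\circ g]$ modulo $\m_q^k$. This holds for all $q$ and $k$, and therefore $\varphi[u|_M]=[u\circ g]$. Taking $u$ with zero set $M$ shows that $g(\pi_0(\N))\subset M$.

Choose a tubular neighborhood $r:W\to M$, small enough that $u\circ r$ extends to $\rr^m$ for every $u\in C$. Then $V=g^{-1}(W)$ and $f=r\circ g$ have the required property.
\end{proof}

By Theorem~\ref{thm:BLX}, we may replace $\N$ by $\N|_V$. Now $B$ is a dg $C$-algebra, and we use $\varphi$ to identify its cohomology with the $C$-algebra $H$. The zigzag itself is still only $\rr$-linear.

\subsection{Step~2: filtered models}

The construction in this subsection is due to Halperin and Stasheff \cite{HS} when $C$ is a field. We give proofs because we need other rings. So let $C$ be any commutative $\rr$-algebra, and $H$ a graded $C$-algebra in degrees $\leq0$ such that $C\to H^0$ is onto.

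A {\bf resolution} of $H$ is a free graded commutative $C$-algebra $P$ with a differential $d_0$ and a quasi-isomorphism $\epsilon:(P,d_0)\to H$, of the following form. Each generator has a {\em weight} $w\geq0$ and a {\em level} $r\geq0$, and its degree is $-w-r<0$. Weight and level are additive. The differential $d_0$ preserves the weight and lowers the level by one, and $\epsilon$ vanishes in positive levels. Resolutions are constructed by induction on the level, adjoining generators to kill cycles. If $C$ is Noetherian and each $H^i$ is finitely generated, finitely many generators in each degree suffice. We write $P_{\leq r}$ for the part of level $\leq r$, and $F^wP$ for the part of weight $\geq w$.

A {\bf perturbation} is a $C$-linear derivation $d$ of $P$, of degree $1$ and square zero, such that $d-d_0$ raises the weight. Equivalently, $d-d_0$ lowers the level by at least two. In particular $d=d_0$ on $P_{\leq1}$. The spectral sequence of the weight filtration degenerates for degree reasons, so $H(P,d)=H$, with $u\in P_0$ representing $\epsilon(u)$. The component of top level of a $d$-cocycle is a $d_0$-cocycle. Induction on the level therefore gives:
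\begin{equation}\label{eq:reduce}
\text{every cocycle in $P_{\leq s}$ has the form $u+dy$, with $u\in P_0$ and $y\in P_{\leq s+1}$.}
\end{equation}
If $\epsilon(u)=0$, then $u$ can be absorbed into $dy$. This argument uses $d$ only on $P_{\leq s+1}$.

Let $A$ be a dg $C$-algebra in degrees $\leq0$ with cohomology $H$. A {\bf filtered model} of $A$ is a perturbation $d$ of a resolution, together with a map of dg $C$-algebras $\rho:(P,d)\to A$ inducing the identity of $H$.

\begin{lem}\label{lem:HS}
Let $P$ be a resolution of $H$.
\begin{items}
\item Every such $A$ has a filtered model on $P$.
\item Let $d,d'$ be perturbations. If $(P,d)$ and $(P,d')$ are joined by a $C$-linear zigzag of quasi-isomorphisms inducing the identity of $H$, then $d'=\exp(\ad\theta)\,d$ for a $C$-linear derivation $\theta$ of degree $0$ which raises the weight.
\end{items}
\end{lem}
\begin{proof}
(i) We define $dv$ and $\rho(v)$ by induction on the level $r$ of the generator $v$. For $r=0$, let $\rho(v)$ be a cocycle representing $\epsilon(v)$. For $r=1$, let $\rho(v)$ be a primitive of $\rho(d_0v)$. For $r\geq2$, the cocycle $d(d_0v)$ lies in $P_{\leq r-3}$, and its image in $A$ is exact. By \eqref{eq:reduce}, it equals $dy$ with $y\in P_{\leq r-2}$. Choose $u\in P_0$ such that the cocycle $d_0v-y-u$ has exact image in $A$. Let $dv$ be this cocycle, and let $\rho(v)$ be a primitive of its image.

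(ii) Since $(P,d)$ is semifree, there is a map $g:(P,d)\to(P,d')$ inducing the identity of $H$. Suppose that $g-\id$ lowers the level on all generators of level $<r$, and let $v$ be a generator of level $r$. We claim that
$$g(v)-v-d'h_v\in P_{\leq r-1}\qquad\text{for some $h_v\in P$.}$$
For $r=0$, this holds because $g(v)$ and $v$ are cohomologous. For $r\geq1$, the exact element $d'(g(v)-v)=g(dv)-d'v$ lies in $P_{\leq r-2}$, so it equals $d'y$ with $y\in P_{\leq r-1}$. The claim follows by applying \eqref{eq:reduce} to the cocycle $g(v)-v-y$.

On the subalgebra generated in levels $\leq r$, the formula $v\mapsto g(v)-d'(th_v)$ defines a homotopy, with values in $P\otimes\rr[t,dt]$, which is constant on the generators of level $<r$. Extend it to $P$, and replace $g$ by the other end. Now $g-\id$ lowers the level on all generators of level $\leq r$. The values on each generator stabilize as $r$ grows. In the limit we obtain a dg algebra map $g$ such that $g-\id$ raises the weight. It is unipotent in each degree, and we take $\theta=\log g$.
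\end{proof}

\subsection{Step~3: formal conjugacy}

We return to $C=C^\infty(M)$. Fix a resolution $P$ of $H$, and filtered models $(P,d)$ of $A$ and $(P,d')$ of $B$. For $U\subset M$ open, put $A_U=A\otimes_CC^\infty(U)=A(\M|_U)$.

Each classical point lies in the interior $U$ of a cube $K$ in an analytic chart. Then
\begin{equation}\label{eq:chart}
A_U=A_K\otimes_{\O(K)}C^\infty(U)\,,
\end{equation}
where the dg algebra $A_K$ is finite and free over $\O(K)$ in each degree. Let $p\in U$. Proposition~\ref{prop:tools}(i) and (v) give
$$\Tor_i^C(H,\Cp)=\Tor_i^{C^\infty(U)}\big(H(A_U),\Cp\big)=\Tor_i^{\O(K)}\big(H(A_K),\Cp\big)=0\qquad(i>0)\,,$$
and $H(A\otimes_C\Cp)=H\otimes_C\Cp$ is finitely generated in each degree. Consequently, every resolution of $H$ or of $H(A_U)$, and every filtered model of $A$ or of $A_U$, remains one after extension of scalars to $\Cp$.

\begin{lem}\label{lem:formal}
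For each classical point $p$, there is a $\Cp$-linear derivation $\theta_p$ of $P\otimes_C\Cp$, of degree $0$ and raising the weight, such that $d'=\exp(\ad\theta_p)\,d$.
\end{lem}
\begin{proof}
Choose $x_1,\ldots,x_n\in C$ which are coordinates centered at $p$, and put $\Pi=\rr[x_1,\ldots,x_n]$. Let $\alpha:X\to(P,d)$ be a $\Pi$-linear quasi-isomorphism, where $X$ is semifree over $\Pi$ and lives in degrees $\leq0$. Since $X$ is cofibrant over $\rr$, the given zigzag yields a map of dg $\rr$-algebras $\beta:X\to(P,d')$ with $H(\beta)=H(\alpha)$. The elements $\beta(x_i)-x_i$ are exact, so $\beta|_\Pi$ is homotopic to the structure map. By homotopy extension, we may assume that $\beta$ is $\Pi$-linear.

The maximal ideal of $p$ in $P^0=C$ has the same preimage in $X^0$ under $\alpha$ and $\beta$. Localize $X$ and $P$ at these ideals. The maps $\alpha$ and $\beta$ remain quasi-isomorphisms. The terms of the localization of $X$ are flat over $\Pi$. Those of the localization of $P$ are free over the ring of smooth germs at $p$, in which $x_1,\ldots,x_n$ is a regular sequence. So all these terms are Tor-independent of $\Pi/(x)^k$. As the complexes are bounded above, $\alpha$ and $\beta$ are quasi-isomorphisms modulo $(x)^k$. The inverse limit over $k$, whose transition maps are surjective, is a $\Cp$-linear zigzag of quasi-isomorphisms
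$$(\widehat P,d)\longleftarrow\widehat X\longrightarrow(\widehat P,d')\,.$$

For either differential, $P\otimes_C\Cp$ is a bounded above complex of free modules with degreewise finitely generated cohomology. It is therefore homotopy equivalent to a complex of finite free modules, and so the map to its completion $\widehat P$ is a quasi-isomorphism. The resulting zigzag between $(P\otimes_C\Cp,d)$ and $(P\otimes_C\Cp,d')$ induces a $\Cp$-linear automorphism of $H\otimes_C\Cp$ which fixes the image of $H$. This automorphism is the identity, and Lemma~\ref{lem:HS}(ii) applies.
\end{proof}

\subsection{Step~4 and the proof of Theorem~\ref{thm:rec}}

Fix $\ell$ larger than the top degrees of $L$ and $L'$, and put $\bar P=P/F^{\ell+1}P$. Let $\Der_k$ be the graded Lie algebra of $C$-linear derivations of $\bar P$ which raise the weight by at least $k$. Then $[\Der_i,\Der_k]\subset\Der_{i+k}$ and $\Der_{\ell+1}=0$. Define
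$$\Ob_k(A)=H^1\big(\Der_1/\Der_{k+1},[d,-]\big)\,.$$
This definition makes sense for a filtered model over any base ring.

We need a second description. Let $F^wA=\tau_{\leq-w}A$, which consists of the cocycles of degree $-w$ and of all elements of lower degree. This is a multiplicative filtration by dg ideals. Put $\bar A=A/F^{\ell+1}A$. The map $\rho$ preserves the filtrations, and it is a quasi-isomorphism on each graded piece. Let $D_k(P)$ be the complex of $C$-linear derivations $P\to\bar A$ along $\rho$ which raise the filtration by at least $1$, modulo those which raise it by at least $k+1$. Thus
\begin{equation}\label{eq:Dk}
D_k(P)^j=\prod_v\big(F^{w(v)+1}\bar A\big/F^{w(v)+k+1}\bar A\big)^{|v|+j}\,,
\end{equation}
where $v$ runs over the generators.

Composition with $\rho$ is a quasi-isomorphism $\Der_1/\Der_{k+1}\to D_k(P)$. Indeed, both sides are finitely filtered, and their $i$-th graded pieces consist of derivations of weight $i$ from the semifree algebra $(P,d_0)$ to quasi-isomorphic modules. Both pieces compute the weight $i$ part of the Andr\'e--Quillen cohomology of $H$ over $C$ with coefficients in $H/H^{<-\ell}$.

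It follows that $\Ob_k(A)$ does not depend on the model. Given two filtered models $P'$ and $P''$, enlarge $P'\otimes_CP''$ to a resolution $P'''$ of $H$. The proof of Lemma~\ref{lem:HS}(i) extends $d$ and $\rho$ to the new generators. Restriction from $D_k(P''')$ to $D_k(P')$ and to $D_k(P'')$ is then a quasi-isomorphism, since it is one on the graded pieces.

\begin{lem}\label{lem:inj}
Extension of scalars defines an injective map
$$\Ob_k(A)\longrightarrow\prod_{p\in\pi_0(\M)}\Ob_k(A\otimes_C\Cp)\,.$$
\end{lem}
\begin{proof}
For $U\subset M$ open, $P_U=P\otimes_CC^\infty(U)$ is a filtered model of $A_U$, by flatness. Taking sections over $U$ is an exact functor on sheaves of $C^\infty$-modules. Hence \eqref{eq:Dk} shows that $U\mapsto D_k(P_U)$ is a complex of such sheaves, and that $U\mapsto\Ob_k(A_U)$ is its first cohomology sheaf. This sheaf vanishes outside $\pi_0(\M)$, where $A$ is acyclic.

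It therefore suffices to prove the lemma for $A_U$, with $U$ as in \eqref{eq:chart}. We may use any model, because the comparison of models is compatible with extension of scalars to $\Cp$. Take the one induced by a filtered model $P_K$ of $A_K$ with finitely many generators in each degree. Since $\bar A_K$ is bounded, the products \eqref{eq:Dk} for $P_K$ are finite. So $\Ob_k(A_K)$ is a finitely generated $\O(K)$-module, and its formation commutes with flat extension of scalars. The map in question becomes
$$\Ob_k(A_K)\otimes_{\O(K)}C^\infty(U)\longrightarrow\prod_{p\in U}\Ob_k(A_K)\otimes_{\O(K)}\Cp\,,$$
where the factors at non-classical points are zero. It is injective by Proposition~\ref{prop:tools}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We first show that $d$ and $d'$ are conjugate on $\bar P$ under the group $\exp(\Der_1^0)$. Suppose that, after conjugating $d'$, the difference $y=d'-d$ lies in $\Der_k$. This holds at the start, with $k=1$. Since $[d,y]=-\frac12[y,y]\in\Der_{k+1}$, the element $y$ has a class in $\Ob_k(A)$.

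By Lemma~\ref{lem:formal}, over $\Cp$ we have $d'=\exp(\ad\theta_p)\,d$ for some $\theta_p$, so that
$$y=\Big(1+\frac{\ad\theta_p}{2!}+\frac{(\ad\theta_p)^2}{3!}+\cdots\Big)[\theta_p,d]\,.$$
The operator in parentheses differs from the identity by one which raises the weight. Hence $[\theta_p,d]$ raises the weight by at least $k$, and agrees with $y$ up to terms which raise it by at least $k+1$. Thus the class of $y$ vanishes over every $\Cp$. By Lemma~\ref{lem:inj}, there is $\theta\in\Der_1^0$ with $y\equiv[\theta,d]$ modulo $\Der_{k+1}$. In particular $[\theta,d]\in\Der_k$, and
$$\exp(-\ad\theta)\,d'\equiv d-[\theta,d]+y\equiv d\pmod{\Der_{k+1}}\,.$$
After $\ell$ such steps, we have $C$-linear quasi-isomorphisms
$$\bar A\longleftarrow(\bar P,d)\cong(\bar P,d')\longrightarrow\bar B\,,$$
which induce $\varphi$ in degrees $\geq-\ell$.

Since $A$ is cofibrant over $C$, they yield a map of dg $C$-algebras $A\to\bar B$. The generators of $A$ have degrees $\geq-\ell$, and $\bar B$ agrees with $B$ in these degrees. So the map lifts to a map of dg $C$-algebras $\psi:A\to B$, that is, to a morphism $\N\to\M$ over $f$. It induces $\varphi$ in degrees $\geq-\ell$. In particular, it is bijective on classical points.

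It remains to compare tangent complexes. Let $q\in\pi_0(\N)$ and $p=f(q)$, and let $\mathfrak a$ be the kernel of the character $p:A\to\rr$. The dual of the tangent complex at $p$ is $\mathfrak a/\mathfrak a^2$. Write $\LL$ for the algebraic cotangent complex. The natural map $\LL_{A/\rr}\otimes_A\rr\to\mathfrak a/\mathfrak a^2$ is a quasi-isomorphism. Indeed, the analogous map for $C$ is one, because the ideal of $p$ is locally generated by a regular sequence, and $A$ is cofibrant over $C$. The same holds for $B$ at $q$. Thus $\LL_{B/A}\otimes_B\rr$ is the cone of the dual of the tangent map, and its cohomology lies in degrees $\geq-\ell$. On the other hand, $\psi$ is an isomorphism on cohomology in degrees $\geq-\ell$. So $B$ has a semifree model over $A$ with generators in degrees $<-\ell$, and the cohomology of $\LL_{B/A}\otimes_B\rr$ lies in degrees $<-\ell$. Hence it vanishes, and $\N\to\M$ is a weak equivalence.
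\end{proof}

\begin{cor}\label{cor:rec}
The three conditions of Theorem~A are equivalent.
\end{cor}
\begin{proof}
Theorems~\ref{thm:BLX} and~\ref{thm:rec} give (i)$\Leftrightarrow$(ii). By the unital version of \cite[Theorem~A]{CPRW}, commutative dg algebras over a field of characteristic zero are quasi-isomorphic if and only if they are so as associative dg algebras.
\end{proof}

\section{Inequivalent bundles with quasi-isomorphic algebras}

Let $t(x)=e^{-1/x^2}$. Let $t_+$ be the smooth function equal to $t$ for $x>0$ and to $0$ for $x\leq0$. Choose distinct real numbers $a_1,\ldots,a_5$ which are not permuted by any nontrivial projective transformation of the line; a generic choice will do. For $c\in\rr$, put
$$r_i=a_i\quad(i\leq3)\,,\qquad r_4=a_4+x\,,\qquad r_5=a_5+\sin x+c\,t_+(x)\,,\qquad g_c=\prod_{i=1}^5(y-r_iz)\,.$$
Let $\M_c$ be the quasi-smooth $L_\infty$-bundle over $\rr^3$ given by the section $(z^6,g_c,t(x))$ of the trivial bundle of rank three. Its only classical point is the origin.

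\begin{thm}\label{thm:counter}
The dg $\rr$-algebras $A(\M_c)$ are all quasi-isomorphic. If $c\neq c'$, then $H^0A(\M_c)$ and $H^0A(\M_{c'})$ are not isomorphic as $C^\infty$-rings, and so $\M_c$ and $\M_{c'}$ are not weakly equivalent.
\end{thm}

The ring $\Lambda=C^\infty(\rr)/(t)$ is local, and $t_+\neq0$ in $\Lambda$. Taylor expansion at $0$ is a surjection $T:\Lambda\to\rr[[x]]$.

\begin{lem}\label{lem:wild}
For each $c$ there is an $\rr$-algebra automorphism $\sigma$ of $\Lambda$ with $\sigma(x)=x$ and $\sigma(\sin x)=\sin x+c\,t_+$.
\end{lem}
\begin{proof}
Define $\iota:\rr((x))\to\Lambda$ by $\iota(x^{-k}Tu)=x^{-k}u\,t_+$. If $u$ is flat at $0$, then $x^{-k}u\,t_+$ is a smooth multiple of $t$, so $\iota$ is well defined. It is $\Lambda$-linear, and $T\iota=0$. Its image has square zero, because $x^{-k}t_+^2=(x^{-k}t_+)\,t$.

Since $\sin x$ is transcendental over $\rr(x)$, the field $\rr((x))$ has an $\rr(x)$-linear derivation $D$ with $D(\sin x)=c$. The properties of $\iota$ imply that $\sigma=\id+\iota DT$ is multiplicative, with inverse $\id-\iota DT$.
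\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $g_c\equiv y^5$ modulo $z$, the sequence $z^6,g_c$ is regular in $C^\infty(\rr^3)$, and $y,z$ are nilpotent in the quotient. By Taylor's formula, the quotient is $C^\infty(\rr)[y,z]/(z^6,g_c)$. It is free over $C^\infty(\rr)$, with basis $y^iz^j$ for $i\leq4$ and $j\leq5$, so $t$ is not a zero divisor in it. Hence the Koszul complex $A(\M_c)$ is quasi-isomorphic to
$$R_c=H^0A(\M_c)=\Lambda[y,z]/(z^6,g_c)\,.$$
Applying the automorphism $\sigma$ of Lemma~\ref{lem:wild} to the coefficients gives $R_0\cong R_c$. This proves the first assertion.

Now let $\Phi:R_c\to R_{c'}$ be an isomorphism of $C^\infty$-rings. Grade both rings by the degree in $y,z$, and write $J=(y,z)$ in either of them. Then $J^{10}=0$, and $J^9$ is free of rank one over $\Lambda$.

We claim that $\Phi(J)=J$. The intersection of the powers of the maximal ideal of $R_c$ is $(\ker T)R_c$. The quotient by it is $\rr[[x]][y,z]/(z^6,Tg_c)$, whose nilradical is the image of $J$. So $\Phi$ preserves $J$ modulo $\ker T$. Let $v$ be a generic real linear form in $y,z$. Since ninth powers span the forms of degree nine, $v^9$ generates $J^9$. Write $\Phi(v)=u_0+u_+$, with $u_0\in\Lambda$ and $u_+\in J$. Then $Tu_0=0$, and $u_+^9$ generates $J^9$. The component of degree nine of the equation $(u_0+u_+)^{10}=0$ has the form
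$$u_0\,(10+u_0\kappa)\,u_+^9=0\,,\qquad\kappa\in\Lambda\,.$$
The middle factor is a unit, so $u_0=0$. Two such linear forms generate $J$. Thus $\Phi(J)\subset J$, and the claim follows by symmetry.

Consequently, $\Phi$ induces a $C^\infty$-ring automorphism $\alpha$ of $\Lambda$, and an $\alpha$-semilinear isomorphism of the associated graded rings for $J$. In degree five, the only relations are the multiples of $g_c$ and of $g_{c'}$, respectively. Hence some $\mu\in PGL_2(\Lambda)$ carries the points $\alpha(r_i)$ to roots of $g_{c'}$. Modulo the maximal ideal, $\mu$ permutes the $a_i$, and so reduces to the identity. Write $r_i'$ for the $r_i$ with $c'$ in place of $c$. The only root of $g_{c'}$ which reduces to $a_i$ is $r_i'$, so $\mu(\alpha(r_i))=r_i'$. The cases $i\leq3$ give $\mu=1$, and then the case $i=4$ gives $\alpha(x)=x$. A $C^\infty$-ring endomorphism of $\Lambda$ which fixes $x$ is the identity. The case $i=5$ now gives $(c-c')t_+=0$ in $\Lambda$, so $c=c'$.

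The last assertion follows from Theorem~\ref{thm:BLX}.
\end{proof}

\section{Finite determinacy and stability}

\subsection{The statement}

Fix $n$ and a finite-dimensional positively graded vector space $L$. Let $\g^i$ be the finite-dimensional space of derivations of degree $i$ of $\Sym L^\vee$. An $L_\infty$-bundle structure on the trivial bundle over $U\subset\rr^n$ is a smooth map $Q:U\to\g^1$ with $[Q,Q]=0$. We call such a map a {\bf structure}. For a function $\xi=(h,\gamma)$ with values in $\rr^n\oplus\g^0$, put
$$(\xi\ast Q)(x)=\exp(\ad\gamma(x))\,Q(x+h(x))\,.$$
This is again a structure, and it is isomorphic to $Q$ if $\id+h$ is a diffeomorphism. The vector fields of degrees $0,1,2$ form the complex of matrices of functions
\begin{equation}\label{eq:complex}
\rr^n\oplus\g^0\xrightarrow{\ a\ }\g^1\xrightarrow{\ b\ }\g^2\,,\qquad a(h,\gamma)=\sum_ih_i\,\partial_iQ+[\gamma,Q]\,,\qquad b(u)=[Q,u]\,.
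\end{equation}
Let $\O$ and $\E$ be the rings of analytic and of smooth germs at $0$, and let $\m=(x_1,\ldots,x_n)$. The space $T^1(Q)=T^1_0$ is $\ker b/\im a$, computed over $\rr[[x]]$. If $Q$ is analytic, it is the completion of the corresponding $\O$-module. Isomorphisms of germs are required to fix the origin, which need not be a classical point.

\begin{thm}\label{thm:det}
Let $Q$ be the germ at $0$ of a smooth structure.
\begin{items}
\item[(1)] Suppose that $\dim T^1(Q)<\infty$. There is a $k$ such that every germ of a smooth structure with the same $k$-jet as $Q$ is isomorphic to $Q$. Moreover, $Q$ is isomorphic to a structure whose entries are algebraic power series, and hence analytic.
\item[(2)] Suppose that $Q$ is analytic, and let $J\subset\m$ be an ideal of $\O$ which annihilates $T^1(Q)$. There is a $k$ such that every germ of a smooth structure $Q'$ with $Q'-Q\in J^k\E$ is isomorphic to $Q$.
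\end{items}
\end{thm}

We proceed in three steps:
\begin{enumerate}[label={\bf Step~\arabic*.},leftmargin=*,itemsep=2pt]
\item improve contact of high order along an analytic set to contact of infinite order;
\item extend contact of infinite order to larger and larger analytic sets;
\item reduce (1) to (2) by Artin approximation.
\end{enumerate}

Given $Q$ and $Q'$, define $\Theta(x,\xi)=\exp(\ad\gamma)\,Q'(x+h)-Q(x)$. If $\xi$ is a function of $x$, we write $\Theta(\xi)=\xi\ast Q'-Q$. Since both terms are structures,
\begin{equation}\label{eq:MC}
bu=-\tfrac12[u,u]\qquad\text{for }u=\Theta(\xi)\,.
\end{equation}
Taylor's formula in $\xi$ gives
\begin{equation}\label{eq:Taylor}
\Theta(x,\xi)=v(x)+\big(a(x)+a'(x)\big)\xi+r(x,\xi)\,.
\end{equation}
Here $v=Q'-Q$, the matrix $a'$ is linear in $v$ and its first derivatives, and $r$ is smooth and vanishes to second order at $\xi=0$.

\subsection{Step~1: from finite to infinite order}

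\begin{lem}\label{lem:Newton}
Let $Q$ be analytic, and let $I\subset\m$ be an ideal of $\O$ which annihilates $T^1(Q)$. There is a $\nu$ such that every germ of a smooth structure $Q'$ with $Q'-Q\in I^\nu\E$ is isomorphic to one whose difference from $Q$ is flat on $Z(I)$.
\end{lem}
\begin{proof}
By coherence, there is a cube $K_0$ centered at $0$ such that $Q$ and $I$ are defined over $\O(K_0)$, and $I$ annihilates the cohomology of \eqref{eq:complex} over $\O(K_0)$. By the Artin--Rees lemma, there is a $c\geq1$ such that, for all $m\geq c$,
\begin{equation}\label{eq:AR}
I^m\cap\im b\subset b(I^{m-c})\,,\qquad I^m\cap\ker b\subset a(I^{m-c})\,.
\end{equation}
Put $\nu=2c+1$. Given $Q'$, choose a smaller cube $K$ centered at $0$ with $Q'-Q\in I^\nu\E(K)$. We work over $\E(K)$, where \eqref{eq:AR} remains true by flatness. Choose $\varepsilon>0$ such that $Q'$ is defined on the $\varepsilon$-neighborhood of $K$.

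We construct $\xi_m\in I^{\nu-c}$ with $\Theta(\xi_m)\in I^m$ for $m\geq\nu$, starting from $\xi_\nu=0$. Let $u=\Theta(\xi_m)$. By \eqref{eq:MC}, $bu\in I^{2m}$. By \eqref{eq:AR}, $bu=bu'$ for some $u'\in I^{2m-c}\subset I^{m+1}$, and then
\begin{equation}\label{eq:lift}
u=a\eta+u'\,,\qquad\eta\in I^{m-c}\,,\quad u'\in I^{m+1}\,.
\end{equation}
A function which vanishes near $Z(I)$ lies in every power of $I$. So \eqref{eq:lift} persists, with a new $u'$, if we multiply $\eta$ by a function equal to $1$ near $Z(I)$. By Proposition~\ref{prop:tools}(iv), we may thus assume that
\begin{equation}\label{eq:bound}
\|\eta\|_{C^{m-c-1}(K)}\leq2^{-m}\varepsilon\,.
\end{equation}
Put $\xi_{m+1}=\xi_m-\eta$. By \eqref{eq:Taylor}, $\partial_\xi\Theta(x,\xi_m)\equiv a$ modulo $I^{\nu-c}$. Therefore
$$\Theta(\xi_{m+1})\in I^{m+1}+I^{\nu-c}I^{m-c}+I^{2m-2c}=I^{m+1}\,.$$

By \eqref{eq:bound}, the $\xi_m$ converge with all derivatives on the interior of $K$. For the limit $\xi$, the function $\Theta(\xi)$ is flat on $Z(I)$. Since $\nu-c\geq2$, the $1$-jet of $\xi$ at $0$ vanishes, and so $\xi\ast Q'$ is isomorphic to $Q'$.
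\end{proof}

\begin{rmk}\label{rmk:formal}
The same iteration works over $\rr[[x]]$, where it converges without cutoffs. So if $Q$ is a formal structure with $\dim T^1(Q)<\infty$, every formal structure which agrees with $Q$ to sufficiently high order is formally isomorphic to $Q$.
\end{rmk}

\subsection{Step~2: removal of the flat error}

\begin{prop}\label{prop:flat}
Let $Q$ and $J$ be as in Theorem~\ref{thm:det}(2). Every germ of a smooth structure $Q'$ such that $Q'-Q$ is flat on $Z(J)$ is isomorphic to $Q$.
\end{prop}
\begin{proof}
Call an ideal $I\subset\O$ {\em good} if every such $Q'$ is isomorphic to a structure whose difference from $Q$ is flat on $Z(IJ)$. The unit ideal is good, and we must show that the zero ideal is good. Suppose not, and let $I$ be maximal among the ideals which are not good. Then $I$ is radical. Write $I=\p\cap I_1$, where $\p$ is a minimal prime of $I$ and $I_1$ is the intersection of the others. We have $J\not\subset\p$, since otherwise $Z(IJ)=Z(I_1J)$. Put $\Sigma=Z(IJ)$.

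\smallskip
{\em Transversal jets.} Let $e$ be the height of $\p$, and $\kappa$ the fraction field of $\O/\p$. Choose $f_1,\ldots,f_e\in\p$ generating $\p\O_\p$. By the Jacobian criterion, their Jacobian matrix has an $e\times e$ minor $\Delta\notin\p$. Where $\Delta\neq0$, the $f_i$ and the coordinates not involved in $\Delta$ form a coordinate system. The commuting vector fields $D_i=\partial/\partial f_i$ of this system have coefficients in $\O[1/\Delta]$. The homomorphism
$$\tau:\O_\p\longrightarrow\kappa[[\zeta_1,\ldots,\zeta_e]]\,,\qquad\tau u=\sum_\alpha\,(D^\alpha u\bmod\p)\,\frac{\zeta^\alpha}{\alpha!}\,,$$
identifies its target with the completion of $\O_\p$. (If $e=0$, we take $\Delta=1$, and there are no variables $\zeta$.) Since $J\not\subset\p$, the complex \eqref{eq:complex} is exact over $\kappa[[\zeta]]$.

A subscript $k$ will denote reduction modulo $(\zeta)^k$. By the Artin--Rees lemma, for large $\nu$ the condition $(bu)_{2\nu}=0$ implies $u_\nu\in\im a_\nu$. Fix such a $\nu$, large enough for Lemma~\ref{lem:Newton} to apply to the ideal $IJ$. Now $a_\nu$ is a linear map of finite-dimensional $\kappa$-vector spaces. Choose a $\kappa$-linear map $s$ with $a_\nu sa_\nu=a_\nu$ and $sa_\nu s=s$. The map $u_{2\nu}\mapsto(1-a_\nu s)u_\nu$ vanishes on the kernel of $b_{2\nu}$. So there is a $\kappa$-linear map $s'$ such that, for all $u$,
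\begin{equation}\label{eq:split}
u_\nu=a_\nu s\,u_\nu+s'(bu)_{2\nu}\,.
\end{equation}

Choose a multiple $\delta\in JI_1\setminus\p$ of $\Delta$ such that $\delta\p\subset(f_1,\ldots,f_e)$, and such that the matrices of $s$ and $s'$ in the monomial bases have entries in $(\O/\p)[1/\delta]$. Outside $Z(\delta)$, the ideals $IJ$ and $(f_1,\ldots,f_e)$ coincide. Hence $S=\Sigma\setminus Z(\delta)$ is the submanifold of the complement of $Z(\delta)$ defined by the $f_i$. For a smooth germ $u$, define $\tau u$ by the formula above, with restriction to $S$ in place of reduction modulo $\p$. All our matrix identities then hold for functions on $S$.

The ideal $I+(\delta)$ is good, and $Z(J)\subset Z(\delta)$. So we may assume that $Q'-Q$ is flat on $\Sigma\cap Z(\delta)$. Let $\F\subset\E$ be the ideal of germs which are flat on $Z(\delta)$. By Proposition~\ref{prop:tools}(iii), $\F$ is stable under $1/\delta$ and under the $D_i$. Moreover, a germ which is flat on $\Sigma\cap Z(\delta)$ lies in $\F$ modulo germs which are flat on $\Sigma$. Thus:
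\begin{equation}\label{eq:coeff}
\text{if $u$ is flat on $\Sigma\cap Z(\delta)$, the coefficients of $\tau u$ lie in $\F|_S$.}
\end{equation}

\smallskip
{\em Passage to a slice.} We claim that there is $\xi\in\F$ with
\begin{equation}\label{eq:slice}
s\,(\tau\Theta(\xi))_\nu=0\,.
\end{equation}
Take as unknown the finite vector $\eta=(\tau\xi)_\nu$. Every vector with entries in $\F|_S$ arises in this way from some $\xi\in\F$, because $\tau(uf^\alpha)$ equals $u|_S\,\zeta^\alpha$ plus terms of higher order. By \eqref{eq:Taylor}, \eqref{eq:coeff} and the chain rule, we have on $S$
$$(\tau\Theta(\xi))_\nu=w+(a_\nu+w')\eta+\delta^{-m}q(x,\eta)\,.$$
Here $w,w'\in\F$, and $q$ is a smooth germ in $(x,\eta)$ which vanishes to second order at $\eta=0$. Lift $s$ to a matrix over $\O[1/\delta]$, and enlarge $m$ so that $\delta^ms$ is analytic. On a full neighborhood of $0$ in $\rr^n$, consider the equation
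$$\eta=-s\big(w+w'\eta+\delta^{-m}q(x,\eta)\big)\,.$$
Substitute $\eta=\delta^{2m}\eta'$. Since $q(x,\delta^{2m}\eta')$ is $\delta^{4m}$ times a smooth function of second order in $\eta'$, the equation becomes
\begin{equation}\label{eq:fix}
\eta'=w_1+G(x,\eta')\,\eta'\,,
\end{equation}
where $w_1=-\delta^{-2m}sw\in\F$, and $G$ is a smooth matrix with $G(x,0)=-sw'\in\F$. As $\delta(0)=0$, both $w_1$ and $G$ vanish at the origin. The ordinary implicit function theorem gives a smooth solution with $\eta'(0)=0$, and $\eta'=(1-G)^{-1}w_1$ lies in $\F$. On $S$, the corresponding $\eta$ lies in the image of $s$, so $sa_\nu\eta=\eta$. This proves \eqref{eq:slice}.

\smallskip
{\em Vanishing on the slice.} Since $\xi$ is flat at $0$, the structure $\xi\ast Q'$ is isomorphic to $Q'$. The difference $u=\xi\ast Q'-Q$ is still flat on $\Sigma\cap Z(\delta)$. Equations \eqref{eq:split}, \eqref{eq:slice} and \eqref{eq:MC} give
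$$(\tau u)_\nu=-\tfrac12\,s'\,[\tau u,\tau u]_{2\nu}\,.$$
If a product of two monomials in $\zeta$ has degree $<2\nu$, one of them has degree $<\nu$. So this equation can be written as
\begin{equation}\label{eq:absorb}
(\tau u)_\nu=G'\cdot(\tau u)_\nu\,,
\end{equation}
where the entries of $G'$ are linear combinations over $\O[1/\delta]$ of coefficients of $\tau u$. By \eqref{eq:coeff}, they lie in $\F|_S$, and so they tend to zero at the origin. Hence $(\tau u)_\nu=0$ near the origin.

It follows that all Taylor series of $u$ near the origin lie in $(IJ)^\nu$. At points of $S$, this is what we have just proved. At points of $\Sigma\cap Z(\delta)$ they are zero, and elsewhere $IJ$ is the unit ideal. By Proposition~\ref{prop:tools}(ii), $u\in(IJ)^\nu\E$. Lemma~\ref{lem:Newton} now shows that $I$ is good, a contradiction.
\end{proof}

\subsection{Step~3 and the proof of Theorem~\ref{thm:det}}

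\begin{proof}[Proof of Theorem~\ref{thm:det}]
Assertion (2) follows from Lemma~\ref{lem:Newton}, with $I=J$, and Proposition~\ref{prop:flat}.

For (1), note that $[Q,Q]=0$ is a finite system of polynomial equations. By Artin's theorem \cite{Artin}, the Taylor series of $Q$ can be approximated to any order by a solution $Q_0$ in algebraic power series. By Remark~\ref{rmk:formal}, we can take $Q_0$ formally isomorphic to $Q$. Then $T^1(Q_0)$ is annihilated by a power $J$ of $\m$. By Borel's lemma, the formal isomorphism is the Taylor series of a smooth change of coordinates. After this change, $Q-Q_0$ is flat at $0$. Now (2), applied to $Q_0$, shows that $Q\cong Q_0$ and that $Q_0$ is determined by a finite jet. Changes of coordinates preserve equality of $k$-jets, so $Q$ is determined by a finite jet as well.
\end{proof}

A germ at a classical point is {\em minimal} if its tangent complex has zero differential. Every germ at a classical point is weakly equivalent to a minimal one \cite{AT}.

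\begin{cor}\label{cor:jets}
Let $\M$ be a minimal germ with $\dim T^1<\infty$. There is a $k$ such that a minimal germ $\N$ is weakly equivalent to $\M$ if and only if, in suitable coordinates, their structures have the same $k$-jet.
\end{cor}
\begin{proof}
Sufficiency is Theorem~\ref{thm:det}. Conversely, a fibration has local sections through the points where it is \'etale \cite[Corollary~3.2]{BLX2}. Together with Brown's factorization lemma, this replaces a zigzag of weak equivalences of germs by a single one. A weak equivalence of minimal germs has invertible linear part, and so it is an isomorphism.
\end{proof}

\begin{rmk}
The hypothesis of Theorem~\ref{thm:det}(1) is necessary for determinacy to first order: if every formal first order deformation with zero $k$-jet is trivial, then $\m^{k+1}T^1(Q)=0$. We do not claim that it is necessary for determinacy of the germ alone, since first order deformations may be obstructed.
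\end{rmk}

\subsection{Stability}

By an automorphism of $(M,L)$ we mean a diffeomorphism of $M$ together with a compatible automorphism of the sheaf of graded algebras $\Sym L^\vee$. Convergence means uniform convergence of all derivatives on compact sets.

\begin{thm}\label{thm:stab}
Let $\M=(M,L,Q)$ satisfy $T^1_p(\M)=0$ at all classical points, and let $Y\subset M$ be compact. Let $Q_j$ be $L_\infty$-bundle structures on $(M,L)$ converging to $Q$. For large $j$ there are automorphisms of $(M,L)$, converging to the identity, which carry $Q_j$ to a structure equal to $Q$ near $Y$.
\end{thm}

Theorem~D is the case $Y=M$, because the $C^\infty$-topology is metrizable.

We first prove a relative statement in a chart. Fix a cube $K$ and a closed set $Y_0$. Call a sequence of functions, indexed by all large $j$, {\em admissible} if its terms are defined on a common neighborhood of $K$, vanish on a common neighborhood of $Y_0$, and converge to zero.

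\begin{lem}\label{lem:stab}
Let $Q$ be analytic near $K$, and suppose that \eqref{eq:complex} is exact over $\O(K)$. If $Q_j$ are structures such that $Q_j-Q$ is admissible, there is an admissible sequence $\xi_j$ with $\xi_j\ast Q_j=Q$ on a common neighborhood of $K$.
\end{lem}
\begin{proof}
We follow the proofs of Lemma~\ref{lem:Newton} and Proposition~\ref{prop:flat}, with the regular Noetherian ring $\O(K)$ in place of $\O$, with $J=(1)$, and with admissible sequences in place of germs. An ideal $I$ is now good if every admissible difference $Q_j-Q$ can be made flat on $Z(I)$ by an admissible $\xi_j$. Admissible transformations can be composed, since $\exp$ is a local diffeomorphism. The data $\p,f_i,\nu,s,s',\delta$ depend only on $Q$ and $I$. The inclusion $J\subset\m$ served only to make certain functions small near the origin, and the limit $j\to\infty$ now serves this purpose. We must check that the three kinds of choices in those proofs can be made admissibly.

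{\em Linear choices.} These are the decomposition behind \eqref{eq:coeff}, division by $\delta$, and the choice of $\eta$ in \eqref{eq:lift}. On a common domain $U$, each is a lift along a continuous $C^\infty(U)$-linear surjection of Fr\'echet spaces. In the last case the surjection is $(\eta,u')\mapsto a\eta+u'$, from $I^{m-c}\oplus I^{m+1}$ onto its image; its source and image are closed by Proposition~\ref{prop:tools}(ii). By the open mapping theorem, a sequence converging to zero lifts to a sequence converging to zero. Multiply the lifts by a function which equals $1$ on the supports of the data and vanishes near $Y_0$. They are then admissible. In the infinite iteration of Lemma~\ref{lem:Newton}, we choose these functions so that all of them vanish on one neighborhood of $Y_0$.

{\em Nonlinear equations.} In \eqref{eq:fix}, the sequences $w_1$ and $G(x,0)$ are admissible, and $G$ converges. So for large $j$ the equation has a unique small solution on a fixed neighborhood of $K$, and these solutions converge to zero. The formula $\eta'=(1-G)^{-1}w_1$ shows that they are admissible and flat on $Z(\delta)$. The same is true of $\xi$, which is obtained from $\eta'$ by a linear differential operator with coefficients in $\O(K)[1/\delta]$. In \eqref{eq:absorb}, the matrices $G'$ converge to zero uniformly near $K$, so $(\tau u)_\nu=0$ for large $j$.

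{\em Summation.} In Lemma~\ref{lem:Newton}, work along a cube slightly larger than $K$. At the $m$-th stage, the bound \eqref{eq:bound} fails for only finitely many $j$, and we apply the cutoff only for these. Thus no index is discarded during the iteration, and the $m$-th correction is still admissible. By \eqref{eq:bound}, the tails of the series are small in any given $C^k$-norm, uniformly in $j$. Hence the sum is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
At a non-classical point there is a function $u$ of degree $-1$ with $Qu=1$, and multiplication by $u$ contracts the complex of vector fields. So $T^1_p(\M)=0$ for all $p\in M$. By Theorem~\ref{thm:det} and coherence, $Y$ is covered by finitely many cubes $K_1,\ldots,K_r$, each lying in a chart in which $Q$ is analytic and \eqref{eq:complex} is exact over $\O(K_i)$.

Suppose that $Q_j=Q$ on a fixed neighborhood of $Y_0=K_1\cup\cdots\cup K_{i-1}$. Apply Lemma~\ref{lem:stab} to $K_i$, and multiply the $\xi_j$ by a fixed function which equals $1$ near $K_i$ and has compact support in their domain. For large $j$, the results define automorphisms of $(M,L)$, which converge to the identity and are trivial near $Y_0$. The transformed structures converge to $Q$, and they equal $Q$ on a fixed neighborhood of $Y_0\cup K_i$. Induction on $i$ completes the proof.
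\end{proof}

\begin{rmk}
If $L$ is concentrated in degrees $d,\ldots,2d-1$, with $d\geq3$, then an $L_\infty$-bundle structure is just a differential on $L$. So Theorems~\ref{thm:det} and~\ref{thm:stab} contain determinacy and stability theorems for smooth complexes of vector bundles. For example, for the Koszul complex of the coordinates on $\rr^3$ we have $T^1_0=0$, because $\Ext^1_{\rr[[x]]}(\rr,\rr)$ is spanned by the translations. It is therefore stable, although its obstruction space $\Ext^2_{\rr[[x]]}(\rr,\rr)$ is not zero.
\end{rmk}

\end{document}
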